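# Transport coefficients of a confined two-temperature ratchet beyond the small-width expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Brownian particle in a periodic channel with parabolic walls, coupled to a temperature $T_x$ along the channel and $T_y$ across it. The known formula for its mean velocity is the leading term of an expansion in the channel width $\varepsilon$, and it fails at large $T_x$. We derive a formula, with a proven error bound, that covers every width and every $T_x$ as long as $T_y/T_x$ is bounded. It gives the wide-channel limit, a $T_x^{-2}$ decay of the velocity, and a current reversal absent from the leading term. For large $T_y/T_x$ we prove that the Fick–Jacobs predictions for the velocity and the diffusion coefficient are exponentially too small once $\varepsilon^2T_y^2/T_x$ is of order one. The correct exponent follows from a cubic equation. As $T_y\to\infty$ it is proportional to $(T_y/\varepsilon^2T_x^2)^{1/3}$ instead of $T_y/T_x$.

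## 1. Introduction

Feynman's ratchet and pawl turns a temperature difference into rotation. Its continuous stochastic models are hard to solve, because they are two-dimensional and violate detailed balance [1, 2]. Ryabov et al. [3] proposed a tractable version, in which the wheel and the pawl are the two coordinates of a particle in a soft channel of width $\varepsilon$. By a formal expansion beyond the Fick–Jacobs approximation they obtained the velocity $v\simeq\varepsilon^2v_1$ and the diffusion coefficient $D\simeq D_0$.

Holubec et al. [4] added the heat flow, and Kalinay and Slanina [5] treated the two-temperature ratchet by a one-dimensional mapping. These works also expand in the transversal scale at fixed temperatures. Refs. [3, 4] point out that the expansion breaks down when $\varepsilon^2T_x$ is not small, and leave that regime to numerics. Ref. [3] regards its formulas as adequate for all $T_y$.

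In the present article we solve the first problem and show that the second expectation fails. We use two established tools: perturbed test functions [6], and regeneration of Markov chains [7, 8]. The closest precedent for the hot-pawl result is the work of Bouchet et al. [9] on slow variables driven by the square of a fast Ornstein–Uhlenbeck process. Our cubic is formally the zero-energy condition for a Hamiltonian of their type with thermal noise added. We prove its consequences for $v$ and $D$ directly, including the case of fixed $\varepsilon$.

Sec. 2 defines the model and states the results. Sec. 3 collects exact relations. Sec. 4 treats the velocity at bounded $T_y/T_x$, and Sec. 5 treats both coefficients for a hot pawl. Two technical steps are in the appendices.

## 2. The model

The Langevin equations are [3]

$$\dot x=-\frac{k'(x)}{2\varepsilon^2}y^2+\sqrt{2T_x}\,\xi_x,\qquad \dot y=-\frac{k(x)}{\varepsilon^2}y+\sqrt{2T_y}\,\xi_y, \tag{1}$$

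with independent standard white noises. We assume that $k$ is smooth, positive and 1-periodic, with exactly two critical points per period. The example of Ref. [3] is

$$k(x)=2-\tfrac12\sin2\pi x-\tfrac1{12}\sin4\pi x. \tag{2}$$

The transport coefficients are $v=\lim\mathbb E\,x(t)/t$ and $D=\lim\operatorname{Var}x(t)/2t$.

Put $z=y/(\varepsilon\sqrt{T_y})$ and measure time in units of $1/T_x$. Only two parameters remain,

$$\theta=T_y/T_x,\qquad \delta=\varepsilon^2T_x,$$

and the generator is

$$L=L_x+\delta^{-1}L_z,\qquad L_x=\partial_x^2-\tfrac\theta2k'z^2\partial_x,\qquad L_z=\partial_z^2-kz\,\partial_z. \tag{3}$$

We write $V=v/T_x$, and $\oint$ for the integral over one period in $x$. After integrations by parts, the results of Ref. [3] read

$$\frac{D_0}{T_x}=\hat D(\theta)=\frac1{\oint k^{\theta/2}\oint k^{-\theta/2}},\qquad \frac{\varepsilon^2v_1}{T_x}=\frac{\delta\,\theta(\theta^2-1)}8\hat D(\theta)\,I,\qquad I=\oint\frac{k'^3}{k^4}. \tag{4}$$

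Our first result needs two functions of one variable. Let $m(x)$ be the periodic solution of a linear equation, and define $W$ from it:

$$-\frac\delta2m''+km=1,\qquad W(\delta)=\frac\delta8\oint\frac{m'^3}{m^2}. \tag{5}$$

Next, let $b=\theta z^2/2$, and define

$$[\varphi]_b=\frac{\oint\varphi e^{-bk}}{\oint e^{-bk}},\qquad \rho(z)\propto\Big(\oint e^{-bk}\Big)^{1/\theta},\qquad \partial_xh=\frac{e^{bk}}{\oint e^{bk}}, \tag{6}$$

with $\int\rho\,dz=1$ and $\int_0^1(h-x)\,dx=0$. Set

$$V_\infty(\theta)=\theta(\theta-1)\int dz\,\rho\,z^2\big[(k-[k]_b)\,\partial_bh\big]_b. \tag{7}$$

**Theorem 1.** *For every $\theta_0$ there is a constant $C(k,\theta_0)$ such that, for all $0<\theta\le\theta_0$ and all $\delta>0$,*

$$\left|V-\theta(1-\theta^2)\hat D(\theta)W(\delta)-\frac{\delta^2}{(1+\delta)^3}V_\infty(\theta)\right|\le\frac{C\,\theta^2\delta^2}{(1+\delta)^4}. \tag{8}$$

*Moreover $W=O\big(\delta/(1+\delta)^3\big)$ and $V_\infty=O(\theta^2)$.*

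In particular, uniformly for all $T_x\ge T_y/\theta_0$,

$$v=\frac{\varepsilon^2T_yD_0}8\Big(1-\frac{T_y^2}{T_x^2}\Big)\oint\frac{m'^3}{m^2}+O\!\left(\frac{\varepsilon^4T_xT_y^2}{(1+\varepsilon^2T_x)^3}\right). \tag{9}$$

The error is smaller by a factor $\varepsilon^2T_y$ than the scale $\varepsilon^2T_xT_y/(1+\delta)^3$ of the main term, however large $T_x$ is. Replacing $m$ by $1/k$ gives back Eq. (4).

For a hot pawl the natural parameters are

$$\Lambda=\Big(\frac{T_y}{\varepsilon^2T_x^2}\Big)^{1/3},\qquad \beta=\Big(\frac{T_x}{\varepsilon^2T_y^2}\Big)^{1/3},\qquad \Lambda/\beta=\theta.$$

Let $q(x)$ be the unique real root of

$$q^3+\beta k(x)\,q=\tfrac12k'(x), \tag{10}$$

and put $q_\pm=\max(\pm q,0)$, $s_\pm=\oint q_\pm$ and $s=\min(s_+,s_-)$.

**Theorem 2.** *Let $\Lambda\to\infty$ with $\beta\le\beta_0$ for some fixed $\beta_0$, and with $\ln(1+1/\beta)=o(\Lambda)$. Then there are rates $r_\pm=T_xe^{-\Lambda s_\pm+o(\Lambda)}$ such that*

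$$v=r_+-r_-+O\big(T_xe^{-2\Lambda s+o(\Lambda)}\big),\qquad 2D=(r_++r_-)(1+o(1)). \tag{11}$$

*Hence $\ln(D/T_x)\sim-\Lambda s$. If $|s_+-s_-|$ stays away from zero, then $v$ has the sign of $s_--s_+$, and $|v|/2D\to1$.*

The hypotheses cover $T_y\to\infty$ and $T_x\to0$ at any fixed width. They also cover $\varepsilon\to0$ at fixed $\beta$ and $T_y$.

## 3. Exact relations for the stationary state

Reduced to one period, the process is elliptic and has the Lyapunov function $z^2$. It therefore has a unique stationary law, whose averages we denote by $\langle\cdot\rangle$. From $Lz^{2n}=2n\delta^{-1}[(2n-1)z^{2n-2}-kz^{2n}]$ we get

$$\langle z^{2n}\rangle\le(2n-1)!!\,k_{\min}^{-n} \tag{12}$$

for all $\theta$ and $\delta$.

Let $\mathcal P$ be the class of smooth $x$-periodic functions which, together with each derivative, are bounded by polynomials in $z$ uniformly in $\theta\le\theta_0$. By (12), their averages are bounded uniformly in both parameters. Stationarity and $V=\langle Lx\rangle$ give

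$$\langle L(cx+\varphi)\rangle=cV,\qquad\varphi\in\mathcal P,\quad c\ \text{constant}. \tag{13}$$

Let $R=(k-\frac\delta2\partial_x^2)^{-1}$ act on periodic functions. It is symmetric, and $m=R1>0$. The maximum principle gives $\|R\varphi\|_\infty\le\|\varphi\|_\infty/k_{\min}$. Since $(R\varphi)'=R(\varphi'-k'R\varphi)$, the operator $R$ is bounded on every $C^j$, uniformly in $\delta$. Also

$$R\varphi-\frac\varphi k=\frac\delta{2k}(R\varphi)'',\qquad\partial_\delta R=\tfrac12R\,\partial_x^2R. \tag{14}$$

Substituting $k=(1+\delta m''/2)/m$ gives a second form of $W$:

$$-\frac12\oint k'm=\frac12\oint km'=\frac\delta4\oint\frac{m'm''}m=W. \tag{15}$$

Finally, let $\psi(x)$ and $\varphi(x)$ be periodic. Applying (13) to $\int^x\psi$ and to $z^2R\varphi$ yields the exact identities

$$V\oint\psi=\langle\psi'\rangle-\tfrac\theta2\langle k'\psi z^2\rangle, \tag{16}$$

$$\langle\varphi z^2\rangle=\langle R\varphi\rangle-\tfrac{\theta\delta}4\langle k'(R\varphi)'z^4\rangle. \tag{17}$$

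## 4. The mean velocity

We prove Theorem 1 separately for $\delta\le1$ and $\delta\ge1$. The error constants in the proof depend only on $k$, $\theta_0$ and finitely many derivatives of the test functions.

### 4.1. The range $\delta\le1$

Eqs. (14) and (17) give $\langle\varphi z^2\rangle=\langle\varphi/k\rangle+O(\delta)$. Applying (13) to $\varphi z^4/k$ then gives

$$\langle\varphi z^4\rangle=3\langle\varphi/k^2\rangle+O(\delta). \tag{18}$$

Let $\tilde\varphi=\oint\varphi k^{-\theta/2}/\oint k^{-\theta/2}$. The equation $\psi'-\theta k'\psi/2k=\varphi-\tilde\varphi$ has the periodic solutions

$$\psi=k^{\theta/2}\Big(\text{const}+\int_0^xk^{-\theta/2}(\varphi-\tilde\varphi)\Big).$$

Choose the constant so that $\oint\psi=0$. Then (16) yields

$$\langle\varphi\rangle=\tilde\varphi+O(\theta\delta). \tag{19}$$

Now take $\psi=k^{\theta/2}$ in (16), and put $u=R(k'k^{\theta/2})$. By (17) and (14), exactly,

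$$V\oint k^{\theta/2}=-\frac{\theta\delta}4\Big\langle\frac{u''}k\Big\rangle+\frac{\theta^2\delta}8\langle k'u'z^4\rangle.$$

Insert (18) and (19), and integrate the first term by parts. The result is

$$V=\frac{\theta\delta(\theta-1)}4\hat D\,J(\theta,\delta)+O(\theta^2\delta^2),\qquad J=\oint k^{-\theta/2-2}k'u'. \tag{20}$$

At $\delta=0$ we have $u=k'k^{\theta/2-1}$. Using $\oint k'k''/k^3=3I/2$, we find $J(\theta,0)=(1+\theta)I/2$. At $\theta=0$, Eqs. (14) and (15) give

$$J(0,\delta)=\oint\frac{u''}k=\frac2\delta\oint Rk'=\frac2\delta\oint k'm=-\frac{4W}\delta.$$

Thus $J/(1+\theta)$ does not depend on $\theta$ at $\delta=0$. By (14), its mixed derivative $\partial_\theta\partial_\delta$ is bounded. Hence $J/(1+\theta)=-4W/\delta+O(\theta\delta)$, and

$$V=\theta(1-\theta^2)\hat D\,W+O(\theta^2\delta^2),\qquad W=O(\delta). \tag{21}$$

### 4.2. The range $\delta\ge1$

Here the wheel is the fast variable. Define $\langle\varphi\rangle_\infty=\int\rho\,[\varphi]_b\,dz$. Appendix A proves that

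$$\langle\varphi\rangle=\langle\varphi\rangle_\infty+O(1/\delta),\qquad\varphi\in\mathcal P. \tag{22}$$

The function $h$ of Eq. (6) satisfies $L_xh=0$ and $h-x\in\mathcal P$. Therefore $\delta V=\langle L_zh\rangle\to\langle L_zh\rangle_\infty$ as $\delta\to\infty$. The limiting density $p=\rho e^{-bk}/\oint e^{-bk}$ obeys

$$\partial_zp+kzp=(1-\theta)z(k-[k]_b)\,p.$$

One integration by parts in $z$, with $\partial_zh=\theta z\,\partial_bh$, shows that $\langle L_zh\rangle_\infty=V_\infty$.

To make the error uniform as $\theta\to0$, we treat the term linear in $\theta$ exactly. Let $\bar k=\oint k$, and define $K$ by $K'=k-\bar k$ and $\oint K=0$. Note that $\oint kK=0$. Taylor's formula gives $h=x+bK+b^2h_2$ with $h_2\in\mathcal P$. Define periodic functions $g$ and $f$ by

$$g''=\frac{k(K+2g)}\delta,\qquad f''=W-\frac{K+2g}\delta.$$

The first equation means $g=-\frac12R(kK)$. The second is solvable because

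$$\frac2\delta\oint g=-\frac1\delta\oint Kkm=-\frac12\oint Km''=W.$$

The maximum principle gives $|g|\le\frac12\max|K|$, so $g''=O(1/\delta)$. Since $\oint kg=0$, the function $g$ has a zero. Hence $g=O(1/\delta)$ and $W=O(\delta^{-2})$. It follows that

$$g'=g_1/\delta+O(\delta^{-2}),\qquad f'=f_1/\delta+O(\delta^{-2}),$$

where $g_1'=kK$, $f_1'=-K$ and $\oint g_1=\oint f_1=0$. Direct substitution gives

$$L\big(h+\theta f+\theta gz^2\big)=\theta W+\theta^2\Big[\frac{L_z(z^4h_2)}{4\delta}-\frac{k'z^2}2(f'+g'z^2)\Big].$$

Averaging with (13), (12) and (22), we obtain

$$V=\theta W+\frac{\theta^2}\delta\langle\Phi\rangle_\infty+O\Big(\frac{\theta^2}{\delta^2}\Big),\qquad\Phi=\frac{L_z(z^4h_2)}4-\frac{k'z^2}2(f_1+g_1z^2). \tag{23}$$

The function $\Phi\in\mathcal P$ does not depend on $\delta$. Letting $\delta\to\infty$ identifies $V_\infty=\theta^2\langle\Phi\rangle_\infty=O(\theta^2)$. Because $(1-\theta^2)\hat D=1+O(\theta)$, Eqs. (21) and (23) together give (8). This proves Theorem 1. ∎

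### 4.3. Wide channels, hot wheels and current reversal

At fixed temperatures, Eq. (8) gives the wide-channel law

$$v=\varepsilon^{-2}V_\infty(T_y/T_x)+O(\varepsilon^{-4}).$$

The limit $T_x\to\infty$ is also explicit. From $\oint kg=0$ we get $\bar k\oint g=\oint Kg'$, and $\oint Kg_1=\frac12\oint K^3$. Hence $W=\oint K^3/(\bar k\delta^2)+O(\delta^{-3})$.

At $\theta=0$ the limiting law is uniform in $x$ and Gaussian in $z$, with variance $1/\bar k$, and $2\partial_xh_2=K'^2-\oint K'^2$. The two terms of $\Phi$ then contribute equally, and $\langle\Phi\rangle_\infty=3\oint KK'^2/\bar k^2+O(\theta)$. At fixed $\varepsilon$ and $T_y$, therefore,

$$v=\frac1{T_x^2}\left(\frac{T_y}{\bar k\,\varepsilon^4}\oint K^3+\frac{3T_y^2}{\bar k^2\varepsilon^2}\oint KK'^2\right)+O(T_x^{-3}). \tag{24}$$

For the profile (2), the bracket equals $T_y/(2048\pi^3\varepsilon^4)+3T_y^2/(1024\pi\varepsilon^2)$. Eq. (24) replaces the linear growth in $T_x$ predicted by (4).

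Eq. (4) can even give the wrong direction. Take

$$k=2+A\big(\sin2\pi x+\alpha\sin4\pi x-\tfrac14\sin6\pi x\big).$$

For small $\alpha>0$ this profile has two critical points per period. Solving (5) to first order in $A$ gives

$$m'=-\frac{\pi A}2\sum_{n=1}^3c_n\cos2\pi nx+O(A^2),\qquad (c_1,c_2,c_3)=\Big(\frac1{1+\pi^2\delta},\ \frac{2\alpha}{1+4\pi^2\delta},\ \frac{-3/4}{1+9\pi^2\delta}\Big).$$

To order $A^3$, the function $W$ is then proportional to $\delta\,c_1c_2(c_1+2c_3)$, which changes sign at $\delta=1/(15\pi^2)$. For small $A$, Theorem 1 thus implies a reversal at $T_x$ of order $\varepsilon^{-2}$ in every sufficiently narrow channel. In contrast, $v_1$ vanishes only at $T_x=T_y$.

## 5. The effective diffusion coefficient and the velocity for a hot pawl

Set $X=\Lambda x$ and $Z=\Lambda\sqrt\delta\,z$, and measure time in units of $1/(\Lambda^2T_x)$. The period becomes $\Lambda$, and the generator becomes

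$$\mathcal L=\partial_X^2-\tfrac12k'(x)Z^2\partial_X+\partial_Z^2-\beta k(x)Z\partial_Z.$$

Place the minimum of $k$ at $x=0$ and its maximum at $x_*\in(0,1)$. We fix a small $\gamma>0$, take $\Lambda$ large, and let $\gamma\to0$ at the end. Positive constants $c,C$ may depend on $k$, $\beta_0$ and $\gamma$.

### 5.1. Crossing probabilities

For smooth functions $P(x)$ and $a(x)\ge c$, put $\Psi=\exp(\Lambda\int^xP)$ and $G=e^{-aZ^2/2}$. For a constant $\eta$ with $|\eta|\le1$,

$$\frac{\mathcal L[\Psi(G+\eta)]}\Psi=G\Big[P^2-a+Z^2\Big(a^2+\beta ka-\frac{k'P}2\Big)\Big]+\eta\Big[P^2-\frac{k'PZ^2}2\Big]+O(\Lambda^{-1}). \tag{25}$$

The remainder is uniform in $Z$, because it consists of $\eta P'/\Lambda$ and of terms $Z^nG$ with coefficients $O(1/\Lambda)$. The first bracket vanishes for $P=q$ and $a=q^2$, which explains the cubic (10). Small changes of this choice give bounds in both directions.

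**Lemma 1.** *From any point with $X\le1$, the probability of reaching $X=\Lambda x_*$ by time $t$ is at most $Ct\,e^{-\Lambda(s_+-\kappa\gamma)}$, where $\kappa=3\max|k'/2|^{1/3}$.*

*Proof.* On $\gamma/2\le x\le x_*-\gamma$ take $P=(1-\gamma)q$ and $a=(1-\gamma)q^2$. Normalize $\Psi$ to 1 at $x=\gamma$. By (10), the coefficient of $Z^2$ in the first bracket of (25) is nonpositive, and $P^2-a\le-c$.

Choose $Z_1$ so that the second bracket is at most $-1$ for $|Z|\ge Z_1$. Then choose $\eta>0$ so that $\eta P^2\le cG/2$ for $|Z|\le Z_1$. For large $\Lambda$, the function $F=\Psi(G+\eta)$ satisfies $\mathcal LF\le0$.

Let $\chi(x)$ rise smoothly and monotonically from 0 at $\gamma/2$ to 1 at $\gamma$, and extend $\chi F$ by zero to the left. Where $\chi$ varies, $F$ and $\partial_XF$ are bounded and $k'\chi'\ge0$. Thus $\mathcal L(\chi F)\le C$ for all $x\le x_*-\gamma$.

The function $\chi F$ vanishes at the starting point. On the line $x=x_*-\gamma$ it is at least $\eta e^{\Lambda(s_+-\kappa\gamma)}$. Dynkin's formula, stopped on that line, gives the claim. ∎

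**Lemma 2.** *There are constants $\ell$ and $Z_*$ with the following property. Start at $(X_0,Z_0)$ with $|Z_0|\le1$, and let $X_0\le X_1\le X_0+\Lambda$. With probability at least*

$$c\exp\Big(-\Lambda\int_{X_0/\Lambda}^{X_1/\Lambda}(q_++2\gamma)\,dx\Big),$$

*the path reaches $X_1$ within time $C\Lambda$ while staying in $X>X_0-\ell$, $|Z|\le Z_*$.*

*Proof.* The root $q$ is uniformly continuous in $x$ and $\beta\in[0,\beta_0]$. Mollification therefore gives a periodic $P$, with uniformly bounded derivatives, such that $q_++\gamma\le P\le q_++2\gamma$. Put $Q=P-\gamma/2$ and $a=PQ$. Then $P^2-a\ge\gamma^2/2$, and

$$a^2+\beta ka\ge P(Q^3+\beta kQ)\ge\tfrac12P\max(k',0)+c.$$

Take $F=\Psi(G-\eta)$ with $\eta>0$ and $\Psi(X_0)=1$. In the region $G\ge\eta$, Eq. (25) gives

$$\mathcal LF/\Psi\ge c(1+Z^2)G-\eta P^2-C/\Lambda,$$

with $c$ and $C$ independent of $\eta$. In that region either $G\ge\sqrt\eta$ or $Z^2\ge\ln(1/\eta)/a$. So $(1+Z^2)G/\eta\to\infty$ uniformly as $\eta\to0$. Fixing a small $\eta$, we get $\mathcal LF\ge c'F$ for large $\Lambda$, with a constant $c'>0$. We also have $F(X_0,Z_0)\ge c$, and the region lies in a strip $|Z|\le Z_*$.

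Let $\sigma$ be the first time at which $X=X_1$, $X=X_0-\ell$ or $G=\eta$. Up to $\sigma$, the process $e^{-c't}F$ is a bounded submartingale. Hence

$$c\le\Psi(X_1)\,\mathbb E\big[e^{-c'\sigma};X_\sigma=X_1\big]+e^{-\gamma\ell}.$$

Choose $\ell$ with $e^{-\gamma\ell}\le c/4$. Since $\ln\Psi(X_1)=O(\Lambda)$, the event $\sigma>C\Lambda$ contributes at most $c/4$ when $C$ is large. The claim follows. ∎

By reflection, both lemmas hold for motion to the left, with $q_-$ and $s_-$ in place of $q_+$ and $s_+$.

### 5.2. Proof of Theorem 2

Let $B_j$ be the unit square centred at $(j\Lambda,0)$. Near these points the drift is bounded uniformly in $\Lambda$ and $\beta$. We use the standard lower bound for diffusions with bounded drift [10], in the following form.

**(H)** For each $r$, the transition density over a time in $[1,2]$, between points within distance $r$ of $(j\Lambda,0)$, is at least some $c(r)>0$. This remains true if paths are killed at distance $2r$.

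In particular, the unit-time density satisfies $p(w,w')\ge2c_0$ on $B_j\times B_j$ for some $c_0>0$. Observe the process at integer times. Whenever a step $w\to w'$ has both ends in the same $B_j$, mark it with probability $c_0/p(w,w')$.

The endpoint of a marked step is uniform on $B_j$, independently of the past. Marks therefore cut the path into cycles. Their durations $\tau$ and displacements $N$, counted in periods, form independent and identically distributed pairs. Appendix B shows that, for every fixed $n$,

$$\mathbb E\tau^n+\mathbb E|N|^n\le e^{o(\Lambda)}, \tag{26}$$

and that the displacement within a cycle has finite moments. The renewal–reward formulas for the asymptotic mean and variance [8] then give

$$v=\Lambda^2T_x\frac{\mathbb EN}{\mathbb E\tau},\qquad 2D=\Lambda^2T_x\frac{\mathbb E\,(N-\tau\,\mathbb EN/\mathbb E\tau)^2}{\mathbb E\tau}. \tag{27}$$

*Upper bound.* By (26), $\Pr(\tau>e^{\gamma\Lambda})\le e^{-M\Lambda}$ for any fixed $M$ and large $\Lambda$. The event $N\ge1$ requires a crossing of $\Lambda x_*$. The event $N\ge2$ requires, in addition, a passage from $\Lambda$ to $\Lambda(1+x_*)$. Apply Lemma 1 with $t=e^{\gamma\Lambda}$, together with the strong Markov property. Since $\gamma$ is arbitrary,

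$$\Pr(\pm N\ge n)\le e^{-n\Lambda s_\pm+o(\Lambda)},\qquad n=1,2.$$

*Lower bound.* Consider paths that do the following:

1. At time 1 they lie in the unit square centred at $(\ell+2,0)$.
2. They then reach $X=\Lambda-1$ as in Lemma 2, and so avoid all the squares $B_j$.
3. They then stay within a bounded distance of $(\Lambda,0)$, lie in $B_1$ at an integer time, and make a marked step.

By (H), the first and third stages have probability at least $c$. All such paths have $N=1$. Lemma 2, its reflection and the upper bound give

$$\Pr(N=\pm1)=e^{-\Lambda s_\pm+o(\Lambda)}.$$

*Conclusion.* Hölder's inequality and (26), with arbitrarily large $n$, give

$$\mathbb E[N^2;|N|\ge2]\le e^{-2\Lambda s+o(\Lambda)}.$$

Define $r_\pm=\Lambda^2T_x\Pr(N=\pm1)/\mathbb E\tau$. The first formula in (11) now follows from (27).

The term $\tau\,\mathbb EN/\mathbb E\tau$ has $L^2$ norm at most $e^{-\Lambda s+o(\Lambda)}$, whereas $N$ has norm $e^{-\Lambda s/2+o(\Lambda)}$. As $s$ is bounded below for $\beta\le\beta_0$, the former is negligible. This gives the second formula in (11). ∎

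### 5.3. Comparison with the Fick–Jacobs theory

By Laplace's method, both expressions in (4) carry the exponent $-\frac\theta2\ln(k_{\max}/k_{\min})$. The true barriers are

$$\Lambda s_\pm=\theta\int_{\pm k'>0}\frac{|k'|\,dx}{2(k+q^2/\beta)}. \tag{28}$$

The Fick–Jacobs exponent results from dropping $q^2/\beta$. This term is positive wherever $k'\ne0$, and it grows as $\beta$ decreases. Throughout the regime of Theorem 2 we therefore have $D/D_0\ge e^{c\theta}$. At large $\theta$, the validity of $D_0$ requires $\varepsilon^2T_y^2/T_x\ll1$, in addition to the two conditions listed in Refs. [3, 4].

Eq. (28) also fixes the direction. Use $k$ as the integration variable, and note that $|q|$ increases with $|k'|$. If one side of the tooth is steeper at every intermediate level of $k$, that side has the lower barrier for every $\beta$.

This criterion applies to the profile (2). With $w=\cos2\pi x$,

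$$k'=-\tfrac\pi3(2w^2+3w-1),\qquad 36(k-2)^2=(1-w^2)(3+w)^2.$$

The falling side is $w>w_0=(\sqrt{17}-3)/4$. Put $\lambda=(4w_0+3)/(w_0+3)<4$. The function $9k'^2/\pi^2+36\lambda(k-2)^2$ has the $w$-derivative

$$2(4-\lambda)(2w^2+3w-1)(w-w_0)\ge0,$$

so it is strictly increasing in $w$. At equal $k$ the falling side is thus steeper, and $s_-<s_+$ for all $\beta\ge0$.

For this profile, at any fixed width, and as $T_y\to\infty$ or $T_x\to0$, Theorem 2 gives

$$\ln D\sim\ln|v|\sim-\Big(\frac{T_y}{\varepsilon^2T_x^2}\Big)^{1/3}\int_{k'<0}\Big|\frac{k'}2\Big|^{1/3}dx,\qquad\frac v{2D}\to-1. \tag{29}$$

The ratio $v/2D$ is that of a one-way Poisson stepper. Eq. (4) would make it diverge.

The cube root has a simple interpretation. Holding $z^2$ near a small value $\zeta$ for a time $t$ costs an action of order $t/(\delta\zeta)$, but it lowers the barrier to order $\theta\zeta$. Diffusing over a tooth in that time costs $1/t$. The three costs balance at $(\theta/\delta)^{1/3}=\Lambda$. The wheel advances during rare intervals in which the hot pawl stays close to the channel axis.

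## 6. Concluding remarks and perspectives

Theorem 1 proves the formula of Ref. [3] and extends it to a single expression that captures the narrow-channel, wide-channel and hot-wheel limits together. Theorem 2 gives the exponents of both transport coefficients for a hot pawl, where the small-width formulas fail exponentially.

Several questions remain. The bound (8) is an absolute one. It gives no relative accuracy near zeros of $v$, or when $\theta$ and $\delta$ are both of order one. Theorem 2 does not determine prefactors, and neither theorem covers $\theta\to\infty$ with $\beta\to\infty$ or with bounded $\Lambda$. We have not computed corrections to $D_0$ at bounded $\theta$. Profiles with several wells per period would need a separate analysis of the metastability within each cell.

## Appendix A. Proof of the averaging estimate (22)

Suppose first that $[\varphi]_b=0$ for all $z$. Let $x_*$ be a maximum of $k$, and put

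$$\psi=e^{bk(x)}\int_{x_*}^xe^{-bk}\varphi\,dx'.$$

Between $x_*$ and the next minimum, $k(x')\ge k(x)$ on the range of integration. Beyond that minimum, the zero mean lets us integrate from $x_*+1$ instead, with the same inequality. Hence $|\psi|\le\sup_x|\varphi|$.

The unique periodic solution of $L_x\chi=\varphi$ with $\oint\chi=0$ has $\partial_x\chi=\psi-(\partial_xh)\oint\psi$. Since $\partial_xh\le C(1+b)$, this solution is polynomially bounded. The equation itself bounds the higher $x$-derivatives. Differentiating it in $z$ gives equations of the same form for the $z$-derivatives, so $\chi\in\mathcal P$ by induction. Eq. (13) then gives $\langle\varphi\rangle=-\langle L_z\chi\rangle/\delta=O(1/\delta)$.

For general $\varphi$, put $\omega(z)=[\varphi]_b-\langle\varphi\rangle_\infty$, and define $\nu(z)$ by

$$\nu'=\rho^{-1}\int_{-\infty}^z\rho\,\omega\,dz',\qquad\nu(0)=0.$$

Since $\rho'=-z[k]_b\,\rho$, we have $[L_z\nu]_b=\omega$. Moreover $\int\rho\,\omega\,dz=0$, and $\rho(z')/\rho(z)\le e^{-k_{\min}(z'^2-z^2)/2}$ for $|z'|\ge|z|$. These facts imply $\nu\in\mathcal P$.

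The first case now applies to $\varphi-\langle\varphi\rangle_\infty-L_z\nu$. As $\langle L_z\nu\rangle=\delta\langle L\nu\rangle=0$, Eq. (22) follows.

## Appendix B. Moments of a cycle

As in (12), the equation for $Z^{2n}$ gives $\mathbb EZ_t^{2n}\le C_n(Z_0^{2n}+\beta^{-n})$ at all times.

The process $Z_t\exp(\beta\int_0^tk\,dt')$ is a martingale with quadratic variation at least $(e^{2\beta k_{\min}t}-1)/(\beta k_{\min})$. By a time change to Brownian motion, the probability that $Z$ has not vanished by time $t$ is at most $|Z_0|$ divided by the square root of this quantity. The waiting time for $Z=0$ therefore has all moments bounded by polynomials in $|Z_0|$ and $1/\beta$.

After the first zero of $Z$, divide the path into trials. Each trial runs for a time $C\Lambda+4$ and then waits for the next zero of $Z$. Given the past, its duration has moments polynomial in $\Lambda$ and $1/\beta$.

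At the start of a trial, apply Lemma 2 or its reflection in the downhill direction, where the relevant $q_\pm$ vanishes. With probability at least $ce^{-2\gamma\Lambda}$, the particle reaches the adjacent minimum with $|Z|\le Z_*$. By (H), a marked step then follows within the trial with probability at least $c$. Summing over trials with Minkowski's inequality gives

$$(\mathbb E\tau^n)^{1/n}\le\operatorname{poly}(\Lambda,1/\beta)\,e^{2\gamma\Lambda}.$$

Since $\gamma$ is arbitrary and $\ln(1+1/\beta)=o(\Lambda)$, this proves (26) for $\tau$.

The drift of $X$ is bounded by $CZ^2$. For a cycle starting in $B_0$, the moments of $\sup_{t'\le t}|X_{t'}-X_0|$ are therefore polynomial in $t$ and $1/\beta$. Apply the Cauchy–Schwarz inequality on each event $\{\tau=t\}$, and sum over $t$ using a sufficiently high moment of $\tau$. This bounds every moment of the largest displacement in a cycle by $e^{o(\Lambda)}$, and proves (26) for $N$.
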